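\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title{Sign alternation of $b$-Hurwitz numbers in all genera}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hurwitz numbers, Jack polynomials, non-orientable maps}
\subjclass[2020]{Primary 05A15, 05E05; Secondary 14N10, 60B20}

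\begin{document}

\begin{abstract}
The $b$-Hurwitz numbers are polynomials, defined through Jack symmetric functions with parameter $\alpha=1+b$, that interpolate between counts of branched covers by orientable surfaces and by arbitrary surfaces. Chapuy and Do\l\k{e}ga proved that their coefficients in $b$ are nonnegative. With Jack duality, this determines their sign for $b>-1$. We determine the sign in the remaining range $b<-1$, where handles and cross-caps cancel against each other. In fact we show that the coefficients of a connected double $b$-Hurwitz number, as a polynomial in $\alpha$, alternate in sign. This holds in every genus, for every pair of ramification profiles, and for a family of weights that covers simple and monotone Hurwitz numbers, bipartite maps and constellations. One consequence is that rooted constellations of a given type on the Klein bottle are at least $3/2$ times as numerous as those on the torus.
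\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

%----------------------------------------------------------------
\section{Introduction}
%----------------------------------------------------------------

\subsection{Weighted Hurwitz numbers}

Let $\mu$ and $\nu$ be partitions of $d$. A weighted double Hurwitz number counts connected degree $d$ covers of the sphere with profiles $\mu$ and $\nu$ over two given points, the other branch points being weighted according to a power series $G(z)$; see~\cite{GH}. The weight $e^z$ gives the double Hurwitz numbers of Okounkov~\cite{O}, and $1/(1-z)$ gives the monotone numbers of Goulden, Guay-Paquet and Novak~\cite{GGN}. The weight $1+z$ gives bipartite maps, and a product of linear factors gives constellations. We treat these together by taking
\begin{equation}\label{eq:G}
  G(z)=e^{wz}\,\frac{\prod_i(1+u_iz)}{\prod_j(1-v_jz)},
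\end{equation}
where both products are finite and $u_i,v_j,w$ are indeterminates.

\subsection{The Jack deformation}

Write $J_\lambda(\pp)$ for the Jack symmetric function with parameter $\alpha=1+b$, expressed in the power sums $\pp=(p_1,p_2,\dots)$, and $j_\lambda$ for its squared norm~\cite[VI.10]{M}. The box in row $i$ and column $j$ of $\lambda$ has $\alpha$-content $c_\alpha(\square)=\alpha(j-1)-(i-1)$. Chapuy and Do\l\k{e}ga~\cite{CD} introduced the series
\[
  \tau_G(\pp,\qq)=\sum_\lambda\frac{J_\lambda(\pp)J_\lambda(\qq)}{j_\lambda}
  \prod_{\square\in\lambda}G\bigl(c_\alpha(\square)\bigr).
\]
For $\mu,\nu\vdash d$, the \emph{$b$-Hurwitz number} $H_\gamma(\mu,\nu)$ is the homogeneous part of degree $\gamma-2+\ell(\mu)+\ell(\nu)$, in the variables $u_i,v_j,w$, of
\[
  \alpha\,d\,[p_\mu q_\nu]\log\tau_G .
\]
The integer $\gamma$ is the Euler genus. It is $0$ for the sphere, $1$ for the projective plane, and $2$ for the torus and the Klein bottle.

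\subsection{Previous results for \texorpdfstring{$b>-1$}{b>-1}}

The basic positivity theorem is the following.

\begin{theorem}[\cite{CD}]\label{thm:CD}
The number $H_\gamma(\mu,\nu)$ is a polynomial in $b,u_i,v_j,w$ with nonnegative coefficients, which are integers when $w=0$. It vanishes for $\gamma<0$. For $G=\prod_i(1+u_iz)$, it is the generating polynomial of rooted constellations of Euler genus $\gamma$ with profiles $\mu,\nu$, on orientable surfaces when $b=0$ and on all surfaces when $b=1$.
\end{theorem}

The duality of Jack functions under $\alpha\mapsto1/\alpha$~\cite[VI.10]{M} gives
\begin{equation}\label{eq:dual}
  H_\gamma(\mu,\nu)\big|_{\alpha}=(-\alpha)^\gamma\,H_\gamma(\mu,\nu)\big|_{1/\alpha}.
\end{equation}
Thus $H_\gamma$ has degree at most $\gamma$ in $\alpha$, and its sign is known for all $\alpha>0$.

The obstacle at negative $\alpha$ can be seen in the deformed join-cut operator
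\[
  \frac12\sum_{i,j\ge1}\Bigl((i+j)p_ip_j\frac{\partial}{\partial p_{i+j}}
  +(1+b)\,ij\,p_{i+j}\frac{\partial^2}{\partial p_i\partial p_j}\Bigr)
  +\frac b2\sum_{i\ge1}i(i-1)p_i\frac{\partial}{\partial p_i}.
\]
Here, as in the recursions of~\cite{CD,BCD}, a handle has weight $1+b$ and a cross-cap has weight $b$. One handle and two cross-caps add the same amount to $\gamma$, and for $b<-1$ their weights have opposite signs. This range is part of the real-rootedness conjecture of Coulter and Do~\cite{CoDo}, which is stated for all real $b\ne0,-1$. As far as we know, even the sign of $H_\gamma(\mu,\nu)$ has not been determined there in general.

\subsection{Main results}

We settle the sign question by showing that the cancellation leaves a second positive expansion.

\begin{theorem}\label{thm:main}
For every weight~\eqref{eq:G}, every $\gamma\ge0$ and all $\mu,\nu\vdash d$,
\[
  H_\gamma(\mu,\nu)=\sum_{i=0}^{\gamma}(-1)^{\gamma-i}\,c_i\,\alpha^i ,
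\]
where each $c_i$ is a polynomial with nonnegative coefficients in the parameters of $G$.
\end{theorem}

By~\eqref{eq:dual} we have $c_i=c_{\gamma-i}$, and by Theorem~\ref{thm:CD} the coefficients are integers when $w=0$. For instance, for $G=1+uz$,
\[
  H_2\bigl((3),(3)\bigr)=u^2(2b^2+b+1)=u^2(2\alpha^2-3\alpha+2).
\]
Theorem~\ref{thm:main} does not follow formally from Theorem~\ref{thm:CD} and~\eqref{eq:dual}. The polynomial $b^2+3b+3=\alpha^2+\alpha+1$ is positive in $b$ and self-dual, but it does not alternate.

\begin{corollary}\label{cor:main}
Give the parameters of $G$ nonnegative real values.
\begin{enumerate}[(i)]
\item If $H_\gamma(\mu,\nu)$ is not the zero polynomial in $b$, then for every real $b\ne0,-1$ it is nonzero and has the sign of $b^\gamma$.
\item Suppose that $G=\prod_i(1+u_iz)$. Let $\mathrm{Kl}$ and $\mathrm{To}$ count the rooted constellations with profiles $\mu,\nu$ on the Klein bottle and on the torus. Then
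\[
  2\,\mathrm{Kl}\ge3\,\mathrm{To},
\]
and this inequality also holds coefficientwise in the $u_i$.
\end{enumerate}
\end{corollary}

For comparison, positivity in $b$ gives $\mathrm{Kl}\ge\mathrm{To}$.

\subsection{Comparison with the classical \texorpdfstring{$\beta$}{beta}-ensembles}

Two special cases come from random matrices. Up to normalization, $G=1+uz$ with $\mu=(2^{d/2})$ gives the trace cumulants of the Gaussian $\beta$-ensemble, and $G=(1+u_1z)(1+u_2z)$ with $\mu=(1^d)$ gives those of the Laguerre $\beta$-ensemble. Alternating signs are visible in the Gaussian moments computed by Witte and Forrester~\cite{WF}, and in both cases they can be deduced from the tridiagonal models of Dumitriu and Edelman~\cite{DE}.

We borrow two features of those models: the entries have positive cumulants, and a normalized trace can be replaced by a corner entry. For general $G$ and $\mu$ we obtain formal substitutes for both from the Dunkl and Cherednik operators. For one variable, a polynomial weight and $\mu=(1^d)$, our transfer equation reduces to the contiguous relations behind the branched continued fractions of P\'etr\'eolle, Sokal and Zhu~\cite{PSZ}. The ratios in Section~\ref{sec:formula} are generating functions for Viennot's heaps of pieces~\cite{V}. Benaych-Georges, Cuenca and Gorin~\cite{BCG} used Dunkl operators to obtain positive moment formulas in the high temperature limit.

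\subsection{A possible extension to three profiles?}

The $b$-conjecture of Goulden and Jackson~\cite{GJ} concerns the coefficients
\[
  h^\lambda_{\mu\nu}=\alpha\,d\,[p_\mu q_\nu r_\lambda]
  \log\sum_\theta\frac{J_\theta(\pp)J_\theta(\qq)J_\theta(\mathbf r)}{j_\theta},
\]
which are polynomials in $b$ by~\cite{DF}. With $G=1+uz$, Theorem~\ref{thm:main} says that the sum of $h^\lambda_{\mu\nu}$ over all $\lambda$ of a given length alternates in $\alpha$. In particular each $h^{(d)}_{\mu\nu}$ alternates; its leading coefficient was interpreted by Do\l\k{e}ga~\cite{D}.

It is natural to ask whether every $h^\lambda_{\mu\nu}$ alternates. This would imply the $b$-conjecture in Euler genus two. Our method needs the third Jack function to be a product over boxes, and it does not answer this question. Nor do we prove the $b$-conjecture or the conjecture of Coulter and Do.

\subsection{Organization}

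Corollary~\ref{cor:main} is deduced from Theorem~\ref{thm:main} in Section~\ref{sec:real}, and the rest of the paper proves the theorem. Section~\ref{sec:algebra} changes signs and collects the operator identities that we need. Section~\ref{sec:transfer} derives an equation that shifts one factor of $G$ at a time. Section~\ref{sec:rods} iterates this equation, and Section~\ref{sec:formula} extracts a subtraction-free formula for the connected numbers. Two examples are worked out in Appendix~\ref{sec:examples}.

%----------------------------------------------------------------
\section{Real values of the parameter}\label{sec:real}
%----------------------------------------------------------------

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For $b>0$, part~(i) follows from Theorem~\ref{thm:CD}. For $-1<b<0$ we have $1/\alpha>1$, so~\eqref{eq:dual} gives the sign $(-1)^\gamma$. For $b<-1$, Theorem~\ref{thm:main} gives $(-1)^\gamma H_\gamma=\sum_ic_i|\alpha|^i>0$.

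For part~(ii), write $H_2=c_0\alpha^2-c_1\alpha+c_0$. Its values at $\alpha=1$ and $\alpha=2$ are
\[
  \mathrm{To}=2c_0-c_1,\qquad \mathrm{To}+\mathrm{Kl}=5c_0-2c_1 .
\]
Hence $2\,\mathrm{Kl}-3\,\mathrm{To}=c_1$, which has nonnegative coefficients.
\end{proof}

%----------------------------------------------------------------
\section{A change of signs and some operators}\label{sec:algebra}
%----------------------------------------------------------------

\subsection{A change of signs}

Put $\eps=-\alpha$ and $c(\square)=-c_\alpha(\square)=(i-1)+\eps(j-1)$. Define
\[
  Z=\sum_\lambda\frac{J_\lambda(-\pp)J_\lambda(-\qq)}{j_\lambda}\prod_{\square\in\lambda}G\bigl(c(\square)\bigr),
  \qquad
  \HH=-\eps\sum_{k\ge1}kq_k\frac{\partial}{\partial q_k}\log Z ,
\]
where $-\pp=(-p_1,-p_2,\dots)$. The series $Z$ is obtained from $\tau_G$ by negating $\pp$, $\qq$ and all parameters of $G$. Therefore
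\begin{equation}\label{eq:signs}
  [p_\mu q_\nu]\,\HH=\sum_\gamma(-1)^\gamma H_\gamma(\mu,\nu).
\end{equation}
Let $\cP$ be the set of power series in the parameters of $G$ whose coefficients lie in $\QQ_{\ge0}[\eps]$. Theorem~\ref{thm:main} is equivalent to the statement that every coefficient~\eqref{eq:signs} lies in $\cP$.

Since $e^{wz}$ is the coefficientwise limit of $(1+wz/M)^M$, we may assume that $w=0$. We may also assume that the numerator of $G$ has at least one factor, because its parameter can be set to zero afterwards. So we write
\[
  G=h_1h_2\cdots h_m,\qquad h_n(z)=1+t_nz\quad\text{or}\quad h_n(z)=\frac1{1-t_nz},
\]
with distinct indeterminates $t_1,\dots,t_m$. We call $n$ \emph{direct} in the first case and \emph{inverse} in the second, and we take $1$ to be direct. Extend these data to all positive integers, called \emph{sites}, by
\[
  h_{n+m}(z)=h_n(z+\eps),\qquad t_{n+m}=t_n,
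\]
the site $n+m$ having the same type as $n$. Every coefficient $[z^r]h_n(z)$ lies in $\cP$. We set
\[
  G_n=h_nh_{n+1}\cdots h_{n+m-1},\qquad
  \langle h_n\rangle_k=h_n(0)h_n(1)\cdots h_n(k-1).
\]

\subsection{Dunkl and Cherednik operators}

Fix $K\ge1$, and let $\KK=\QQ(\eps,t_1,\dots,t_m)$. Our operators act on $\KK[x_1,\dots,x_K]$, and degree by degree on power series. A permutation $\sigma$ acts by $x_a\mapsto x_{\sigma(a)}$, and $s_{ai}$ denotes a transposition. Define
\[
  L_a=\eps\frac{\partial}{\partial x_a}-\sum_{i\ne a}\frac{1-s_{ai}}{x_a-x_i},
  \qquad
  \zeta_a=x_aL_a+K-1-\sum_{i>a}s_{ai},
  \qquad
  \Phi=x_K\,\omega,
\]
where $(\omega f)(x_1,\dots,x_K)=f(x_K,x_1,\dots,x_{K-1})$. The $L_a$ are rescaled Dunkl operators. They commute~\cite{Du}, and $\sigma L_a\sigma^{-1}=L_{\sigma(a)}$. For a set $S$ of indices we write $x_S=\prod_{a\in S}x_a$ and $L_S=\prod_{a\in S}L_a$.

The $-\zeta_a$ are the Cherednik operators. We use the following facts from Knop and Sahi~\cite{KS}.
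\begin{enumerate}[(a)]
\item The $\zeta_a$ commute. The transposition $s_{a,a+1}$ commutes with every polynomial in $\zeta_1,\dots,\zeta_K$ that is symmetric in $\zeta_a$ and $\zeta_{a+1}$.
\item We have $\zeta_a\Phi=\Phi\zeta_{a+1}$ for $a<K$, and $\zeta_K\Phi=\Phi(\zeta_1+\eps)$.
\item The polynomial ring is a direct sum of spaces $V_\lambda$, where $\ell(\lambda)\le K$. The space $V_\lambda$ is homogeneous of degree $|\lambda|$ and contains $J_\lambda(x_1,\dots,x_K)$. It has a basis of joint eigenvectors of $\zeta_1,\dots,\zeta_K$, and on each of them the eigenvalues are a rearrangement of $(a-1+\eps\lambda_a)_{1\le a\le K}$.
\end{enumerate}
The $V_\lambda$ are the joint eigenspaces of the symmetric polynomials in the $\zeta_a$, so they are stable under permutations.

Let $\Gamma_n$ act on $V_\lambda$ as the scalar $\prod_{\square\in\lambda}G_n(c(\square))$. It commutes with all permutations and all $\zeta_a$. By the Cauchy identity for Jack functions,
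\begin{equation}\label{eq:ZF}
  Z\Big|_{q_k=-\sum_ax_a^k}=\Gamma_1F,
  \qquad\text{where}\quad
  F=\exp\Bigl(\sum_{k\ge1}\frac{p_k}{\eps k}\sum_{a=1}^Kx_a^k\Bigr).
\end{equation}

\subsection{Three lemmas}

\begin{lemma}\label{lem:Gamma}
We have
\[
  \Gamma_n\Phi=\Phi\,G_n(\zeta_1)\,\Gamma_n,
  \qquad
  \langle h_n\rangle_K\,\Gamma_{n+1}=\Gamma_n\prod_{a=1}^Kh_n(\zeta_a).
\]
\end{lemma}

\begin{proof}
Let $f\in V_\lambda$ be a joint eigenvector on which $\zeta_1$ has the eigenvalue $a-1+\eps\lambda_a$. By~(b), $\Phi f$ is a joint eigenvector with the same eigenvalues, except that this one has grown by $\eps$. So $\Phi f$ lies in the space indexed by $\lambda$ with a box added to row $a$. That box has $c(\square)=a-1+\eps\lambda_a$, which proves the first identity.

For the second, $G_{n+1}(z)/G_n(z)=h_n(z+\eps)/h_n(z)$. The product of this ratio along row $a$ of $\lambda$ telescopes to $h_n(a-1+\eps\lambda_a)/h_n(a-1)$.
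\end{proof}

In the next lemma, $I=\{k+1,\dots,K\}$. For $S\subseteq I$, let $S^*$ consist of the $|S|$ largest elements of $I$, and let $\sigma_S$ be any permutation of $I$ that sends $S^*$ to $S$.

\begin{lemma}\label{lem:expand}
Let $f$ be symmetric in the variables indexed by $I$, and let $y\in\KK\setminus\QQ(\eps)$. Put $\Delta=\prod_{a\in I}(y+\zeta_a)$ and $\pi_s=\prod_{i=k+s}^{K-1}(y+i)$. Then
\begin{align}
  \Delta f&=\sum_{S\subseteq I}\pi_{|S|}\,x_SL_Sf,\label{eq:expand1}\\
  \pi_0\,\Delta^{-1}f&=\sum_{S\subseteq I}(-1)^{|S|}\,\sigma_S
     \prod_{a\in S^*}(y+\zeta_a)^{-1}\,x_{S^*}L_{S^*}f.\label{eq:expand2}
\end{align}
\end{lemma}

\begin{proof}
The inverses exist by~(c). Put $Q_S=x_SL_Sf$, so that $\sigma Q_S=Q_{\sigma(S)}$ for every permutation $\sigma$ of $I$. For $a\ne i$ we have $L_ax_i-x_iL_a=s_{ai}$. Hence, for $a\in I\setminus S$,
\[
  x_aL_aQ_S=Q_{S\cup\{a\}}+\sum_{i\in S}s_{ai}Q_S .
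\]
Suppose that every element of $S$ exceeds $a$. The last sum then cancels against terms in the definition of $\zeta_a$. The other $K-a-|S|$ transpositions in that definition fix $Q_S$. Thus
\[
  (y+\zeta_a)Q_S=(y+a-1+|S|)\,Q_S+Q_{S\cup\{a\}} .
\]

Apply this rule to $Q_{S^*}$ for the elements $a$ of $I\setminus S^*$ in decreasing order. In the coefficient of $Q_U$, each $a\in I\setminus U$ contributes the factor
\[
  y+a-1+|\{i\in U:i>a\}|=y+k+|U|+|\{i\in I\setminus U:i<a\}| ,
\]
and these factors multiply to $\pi_{|U|}$. Therefore
\[
  \prod_{a\in I\setminus S^*}(y+\zeta_a)\,Q_{S^*}=\sum_{S^*\subseteq U\subseteq I}\pi_{|U|}\,Q_U .
\]
The case $S=\varnothing$ is~\eqref{eq:expand1}. By~(a), $\Delta$ commutes with $\sigma_S$. So $\Delta$ sends the right side of~\eqref{eq:expand2} to
\[
  \sum_{S\subseteq I}(-1)^{|S|}\sum_{S\subseteq U\subseteq I}\pi_{|U|}\,Q_U=\pi_0f. \qedhere
\]
\end{proof}

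\begin{lemma}\label{lem:L}
If $x^\ee=x_1^{e_1}\cdots x_K^{e_K}$ has $e_a=0$, then
\[
  L_a(x^\ee F)=\sum_{k\ge1}p_k\,x_a^{k-1}x^\ee F
  +\sum_{i\ne a}\sum_{k=1}^{e_i}x_a^{k-1}x_i^{-k}x^\ee F .
\]
\end{lemma}

\begin{proof}
The first sum is $\eps\,x^\ee\,\partial F/\partial x_a$. Since $F$ is symmetric, the divided differences act only on $x^\ee$. The one indexed by $i$ replaces $x_i^{e_i}$ by $(x_i^{e_i}-x_a^{e_i})/(x_i-x_a)$, which gives the second sum.
\end{proof}

For $e_a>0$, the divided differences would produce terms of both signs. The equation in the next section applies $L_a$ only when $e_a=0$.

%----------------------------------------------------------------
\section{A family of operators and a transfer equation}\label{sec:transfer}
%----------------------------------------------------------------

For a weakly decreasing vector $\jj\in\{0,1,\dots,m\}^K$, define
\[
  A_n(\jj)=\Gamma_n\prod_{a=1}^K\ \prod_{i=0}^{j_a-1}h_{n+i}(\zeta_a).
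\]
By~(a), this operator commutes with the permutations that fix $\jj$. We may therefore extend the definition to all $\jj\in\{0,\dots,m\}^K$ by
\[
  A_n(\sigma\jj)=\sigma A_n(\jj)\sigma^{-1},\qquad\text{where }(\sigma\jj)_{\sigma(a)}=j_a .
\]
We write $\one_S$ for the indicator vector of a set $S$.

\begin{proposition}\label{prop:extract}
If $j_a=0$, then $A_n(\jj)\,x_a=x_a\,A_n(\jj+m\one_{\{a\}})$.
\end{proposition}

\begin{proof}
After a permutation, we may assume that $\jj$ is weakly decreasing and $a=K$. By~(b) and Lemma~\ref{lem:Gamma},
\[
  A_n(\jj)\,\Phi=\Phi\,A_n(m,j_1,\dots,j_{K-1}).
\]
Now multiply on the right by $\omega^{-1}$.
\end{proof}

\begin{theorem}\label{thm:transfer}
Let $T=\{a:j_a>0\}$ and $k=|T|$, and let $f$ be symmetric in the variables not indexed by $T$. If $n$ is direct, then
\[
  A_n(\jj)f=\sum_{S\cap T=\varnothing}(-t_n)^{|S|}\,\langle h_n\rangle_{k}\;
  x_S\,A_{n+1}\bigl(\jj-\one_T+(m-1)\one_S\bigr)L_Sf .
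\]
If $n$ is inverse, then
\[
  A_n(\jj)f=\sum_{S\cap T=\varnothing}(-t_n)^{|S|}\,\langle h_n\rangle_{k+|S|}\;
  x_S\,A_{n+1}\bigl(\jj-\one_T+m\one_S\bigr)L_Sf .
\]
\end{theorem}

\begin{proof}
We may assume that $\jj$ is weakly decreasing, so that the complement of $T$ is $I=\{k+1,\dots,K\}$. Write $h=h_n$, $t=t_n$ and $\jj'=\jj-\one_T$. The second identity of Lemma~\ref{lem:Gamma} gives
\begin{equation}\label{eq:shift}
  A_n(\jj)=\langle h\rangle_K\,A_{n+1}(\jj')\prod_{a\in I}h(\zeta_a)^{-1}.
\end{equation}

Suppose that $n$ is inverse. Then $h(z)^{-1}=-t(y+z)$ for some $y\in\KK\setminus\QQ(\eps)$, and~\eqref{eq:expand1} becomes
\[
  \langle h\rangle_K\prod_{a\in I}h(\zeta_a)^{-1}f
  =\sum_{S\subseteq I}(-t)^{|S|}\langle h\rangle_{k+|S|}\,x_SL_Sf .
\]
Substitute this into~\eqref{eq:shift} and move $x_S$ to the left by Proposition~\ref{prop:extract}. This gives the second formula.

Suppose now that $n$ is direct. Then $h(z)=t(y+z)$ for some $y\in\KK\setminus\QQ(\eps)$. The operator $A_{n+1}(\jj')$ commutes with each $\sigma_S$ and each $\zeta_a$. So~\eqref{eq:expand2}, \eqref{eq:shift} and Proposition~\ref{prop:extract} give
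\begin{equation}\label{eq:direct}
  A_n(\jj)f=\langle h\rangle_k\sum_{S\subseteq I}(-t)^{|S|}\,\sigma_S\,B_S\,L_{S^*}f,
\end{equation}
where
\[
  B_S=\prod_{a\in S^*}h(\zeta_a)^{-1}\,x_{S^*}\,A_{n+1}(\jj'+m\one_{S^*}).
\]
Let $s=|S|$. We have $\Phi^s=x_{S^*}\omega^s$, and~(b) gives $\zeta_{K-s+a}\Phi^s=\Phi^s(\zeta_a+\eps)$ for $1\le a\le s$. Since $h(z+\eps)=h_{n+m}(z)$, it follows that
\[
  B_S=\Phi^s\prod_{a=1}^sh_{n+m}(\zeta_a)^{-1}\,
  A_{n+1}(\underbrace{m,\dots,m}_{s},j'_1,\dots,j'_{K-s})\,\omega^{-s}.
\]
The product cancels the last factor attached to each of the first $s$ entries, and so lowers them to $m-1$. The vector remains weakly decreasing, because every $j'_a\le m-1$. Hence
\[
  B_S=x_{S^*}A_{n+1}\bigl(\jj'+(m-1)\one_{S^*}\bigr).
\]
Insert this in~\eqref{eq:direct} and move $\sigma_S$ to the right, where it fixes $f$. This gives the first formula.
\end{proof}

%----------------------------------------------------------------
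\section{Generating functions for rods}\label{sec:rods}
%----------------------------------------------------------------

All coefficients in Proposition~\ref{prop:extract} and Theorem~\ref{thm:transfer} lie in $\QQ(\eps)[[t_2,\dots,t_m]][t_1]$. We now work over this ring, in which $t_1$ may be specialized.

A \emph{rod} $\rho=(n,k)$ has a \emph{start} $n\ge1$ and a \emph{size} $|\rho|=k\ge1$. It occupies the sites from $n$ to $\operatorname{end}(\rho)$, where
\[
  \operatorname{end}(n,k)=
  \begin{cases}
    n+mk-1&\text{if $n$ is direct,}\\
    n+mk&\text{if $n$ is inverse.}
  \end{cases}
\]
A rod is \emph{charged} at each site that it occupies, except at its start when the start is direct.

Take a finite list of rods, with repetitions allowed, in an order for which the starts weakly increase. A \emph{linking} of the list consists of the following choices.
\begin{enumerate}[(1)]
\item Each rod chooses at most one \emph{parent} among the earlier rods that occupy its start. This makes the list into a rooted forest.
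\item For each site $n$ at which it is charged, each rod chooses a finite sequence of earlier rods charged at $n$. The sequence may be empty and may have repetitions.
\end{enumerate}
The \emph{weight} of a linking is a product. Each rod with start $n$ contributes $t_n$. Each tree whose rods have total size $k$ contributes $p_k$. Each sequence of length $r$ chosen at a site $n$ contributes $[z^r]h_n(z)$. Thus a weight is a monomial in $\pp$ times an element of $\cP$.

If $k_n$ rods are charged at $n$, then the sum over the choices~(2) is
\begin{equation}\label{eq:charges}
  \prod_n\langle h_n\rangle_{k_n}.
\end{equation}
The total weight does not depend on the order of rods with equal starts. This is clear for~\eqref{eq:charges}. For the choices~(1), fix the set of rods that form one tree. If $s$ of them start at $n$, and $c$ of them start earlier and occupy $n$, then these $s$ rods choose their parents in $c(c+1)\cdots(c+s-1)$ ways. At the least start the number is $(s-1)!$ instead. Neither count involves the order.

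Introduce commuting indeterminates $W_\rho$, one for each rod. Define a linear functional $\EE$ by $\EE[1]=1$ and
\[
  \EE\bigl[W_{\rho_1}\cdots W_{\rho_M}\bigr]
  =\text{the total weight of the linkings of }\rho_1,\dots,\rho_M .
\]
Fix $N\ge1$. For $1\le n\le mN+1$, let
\[
  \psi_n(x)=\sum_{\mathcal C}\ \prod_{\rho\in\mathcal C}\bigl(-x^{|\rho|}W_\rho\bigr),
\]
where $\mathcal C$ runs over the sets of pairwise disjoint rods contained in $[n,mN]$.

\begin{theorem}\label{thm:rods}
At $t_1=-1/(N\eps)$, we have
\[
  \EE\Bigl[\prod_{a=1}^K\psi_1(x_a)\Bigr]=\Gamma_1F,
  \qquad
  \EE\Bigl[\psi_2(x_1)\prod_{a=2}^K\psi_1(x_a)\Bigr]
  =\Bigl(1+t_1\eps\,x_1\frac{\partial}{\partial x_1}\Bigr)\Gamma_1F .
\]
\end{theorem}

\begin{proof}
We expand $\Gamma_1F=A_1(\zero)F$ by treating the sites $1,\dots,mN$ in turn. Before site $n$ is treated, each term is a multiple of some $A_n(\jj)(x^\ee F)$. We regard $e_a$ as a reserve of units held by the index $a$, and we say that $a$ \emph{spends} a unit whenever a factor $x_a$ appears on the left of the operator. A site is treated in two steps.

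First, for each $a$ with $j_a=0<e_a$, apply Proposition~\ref{prop:extract}. Then $a$ spends a unit of its reserve, and $j_a$ becomes $m$. After this step $\ee$ is supported on $T=\{a:j_a>0\}$, so $x^\ee F$ is symmetric in the remaining variables.

Second, apply Theorem~\ref{thm:transfer}, and expand $L_S(x^\ee F)$ by Lemma~\ref{lem:L}, taking the elements of $S$ in increasing order. Each $a\in S$ receives some number $k\ge1$ of units and spends one of them at once. The units either come from outside, with a factor $p_k$, or are taken from the reserve of one other index. That index lies in $T$ or is an earlier element of $S$.

Now put $t_1=-1/(N\eps)$, so that $h_{mN+1}(z)=t_1z$. Then $G_{mN+1}(0)=0$, and $\Gamma_{mN+1}$ is the projection onto constants. The operator $h_{mN+1}(\zeta_1)$ kills constants. Hence $A_{mN+1}(\jj)(x^\ee F)$ equals $1$ if $\jj=\ee=\zero$, and equals $0$ otherwise.

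Consider a term that survives. Follow an index $a$ from a site $n$ at which it belongs to $S$, until the treatment of some site first leaves it with $j_a=e_a=0$. Suppose that it spends $k$ units in this period. It then belongs to $T$ at exactly the next $mk-1$ sites if $n$ is direct, and the next $mk$ sites if $n$ is inverse. So it traces out the rod $(n,k)$ and contributes $-t_nx_a^k$. The rods traced by one index are disjoint and lie in $[1,mN]$. The factors $\langle h_n\rangle$ from Theorem~\ref{thm:transfer} multiply to~\eqref{eq:charges}. Order rods with equal starts by their indices, and let the parent of a rod be the rod from which it took its units, if there is one. This is a choice of type~(1). Since all units are eventually spent, the factor $p_k$ at a root records the total size of its tree.

Conversely, take a set of disjoint rods in $[1,mN]$ for each index, together with a choice of type~(1) for all these rods. The number of units received by a rod is forced to be the total size of its subtree. With these numbers, its reserve at any time is the number of its own unspent units, plus the total size of the subtrees of its children that have not yet started. Every child starts at a site that the parent occupies. So the reserve covers every withdrawal, and it is zero when the rod ends. The data therefore come from exactly one surviving term. This proves the first identity.

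For the second, start the same expansion from $A_1(1,0,\dots,0)F=h_1(\zeta_1)\Gamma_1F$. At site $1$, the index $1$ lies in $T$ and has no reserve. It cannot start a rod or give units, and it contributes $\langle h_1\rangle_1=1$. Thus $\psi_1(x_1)$ is replaced by $\psi_2(x_1)$. Finally, $\zeta_1$ acts on the symmetric series $\Gamma_1F$ as $\eps x_1\,\partial/\partial x_1$.
\end{proof}

%----------------------------------------------------------------
\section{A subtraction-free formula for \texorpdfstring{$b$}{b}-Hurwitz numbers}\label{sec:formula}
%----------------------------------------------------------------

Theorem~\ref{thm:rods} still has signs, both in $\psi_n$ and in the value of $t_1$. We remove the first by taking ratios. We remove the second by showing that only rods near site $1$ contribute to $\HH$, so that $t_1$ can be made an indeterminate again.

The joint cumulants $\kappa$ of $\EE$ are the multilinear functionals determined by
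\[
  \EE[M_1\cdots M_l]=\sum_{\Pi}\ \prod_{B\in\Pi}\kappa(M_i:i\in B),
\]
where $\Pi$ runs over the set partitions of $\{1,\dots,l\}$. Let $M_1,\dots,M_l$ be monomials in the $W_\rho$. A linking of all their rods defines a graph on $\{1,\dots,l\}$, with an edge between $i$ and $i'$ when a rod of $M_i$ chooses a rod of $M_{i'}$ in~(1) or~(2).

\begin{lemma}\label{lem:cumulant}
The cumulant $\kappa(M_1,\dots,M_l)$ is the total weight of the linkings whose graph is connected.
\end{lemma}

\begin{proof}
Fix one admissible order on all the rods, and use the induced order on each sublist. A linking splits into linkings of the components of its graph. These may be chosen independently, and their weights multiply. So the totals for connected graphs satisfy the relations that define $\kappa$.
\end{proof}

Define power series $R_n(x)$, for $n\ge1$, by
\begin{equation}\label{eq:R}
  R_n=\Bigl(1-\sum_{k\ge1}x^k\,W_{(n,k)}\,R_{n+1}R_{n+2}\cdots R_{\operatorname{end}(n,k)}\Bigr)^{-1}.
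\end{equation}
Induction on the degree in $x$ shows that these equations have a unique solution, and that $R_n$ and $\log R_n$ have nonnegative coefficients. It also shows that, in any nonconstant monomial of either series, the rods together occupy an interval beginning at $n$. Put
\[
  X=\sum_{k\ge1}q_k\,[x^k]R_1,\qquad
  Y=\sum_{k\ge1}q_k\sum_{n\ge1}[x^k]\log R_n .
\]

\begin{theorem}\label{thm:formula}
With $t_1,\dots,t_m$ all indeterminates, we have
\begin{equation}\label{eq:formula}
  t_1\HH=\sum_{l\ge0}\frac1{l!}\,\kappa(X,\underbrace{Y,\dots,Y}_{l}).
\end{equation}
When the right side is expanded by multilinearity, only finitely many tuples of monomials contribute to each coefficient $[p_\mu q_\nu]$.
\end{theorem}

\begin{proof}
Consider a tuple of monomials that contributes to $[p_\mu q_\nu]$, with $\nu\vdash d$. Its rods have total size $d$. The rods of each monomial occupy an interval, and the interval for the monomial from $X$ begins at $1$. A rod can only choose rods that meet it. By Lemma~\ref{lem:cumulant}, all the rods together therefore occupy an interval beginning at $1$. So they lie in $[1,(m+1)d]$. This proves the finiteness statement, and shows that $[p_\mu q_\nu]$ of each side of~\eqref{eq:formula} is a polynomial in $t_1$.

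It is enough to compare these polynomials at $t_1=-1/(N\eps)$ for every $N\ge2d$. For such an $N$, the coefficient on the right is unchanged if we set $W_\rho=0$ for all rods not contained in $[1,mN]$, and we do so. Separating the sets of rods according to the rod that starts at $n$, if any, gives
\[
  \psi_n=\psi_{n+1}-\sum_kx^k\,W_{(n,k)}\,\psi_{\operatorname{end}(n,k)+1},
  \qquad \psi_{mN+1}=1,
\]
where the sum is over the rods contained in $[1,mN]$. Comparison with~\eqref{eq:R} shows that $R_n=\psi_{n+1}/\psi_n$ for $n\le mN$, and that $R_n=1$ for $n>mN$. Hence $\sum_n\log R_n=-\log\psi_1$, and
\[
  e^Y=\prod_{a=1}^K\psi_1(x_a)\qquad\text{when }q_k=-\sum_{a=1}^Kx_a^k .
\]
Under this substitution, \eqref{eq:ZF} and Theorem~\ref{thm:rods} give
\[
  \EE\bigl[e^Y\bigr]=Z,\qquad
  \EE\bigl[R_1(x_1)\,e^Y\bigr]=Z-t_1\eps\sum_{k\ge1}k\,x_1^k\,\frac{\partial Z}{\partial q_k}.
\]
The variable $x_1$ and the first $K-1$ power sums of $x_1,\dots,x_K$ are algebraically independent, and $K$ is arbitrary. So both identities hold with $x_1,q_1,q_2,\dots$ as independent indeterminates.

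Extract the coefficient of $x_1^k$ from the second identity, multiply by $q_k$, sum over $k\ge1$, and divide by the first identity. The result is
\[
  t_1\HH=\frac{\EE[Xe^Y]}{\EE[e^Y]}
  =\frac{\partial}{\partial s}\log\EE\bigl[e^{sX+Y}\bigr]\Big|_{s=0}.
\]
By the exponential formula, the last expression is the right side of~\eqref{eq:formula}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The series $X$ and $Y$ have nonnegative rational coefficients. By Lemma~\ref{lem:cumulant}, every cumulant of monomials is a polynomial in $\pp$ with coefficients in $\cP$. Theorem~\ref{thm:formula} now shows that $t_1[p_\mu q_\nu]\HH$ lies in $\cP$, and hence so does $[p_\mu q_\nu]\HH$.

The terms of~\eqref{eq:signs} have different degrees in the parameters of $G$. So each $(-1)^\gamma H_\gamma(\mu,\nu)$ has nonnegative coefficients as a polynomial in $\eps=-\alpha$ and those parameters. Its degree in $\alpha$ is at most $\gamma$, by~\eqref{eq:dual}.
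\end{proof}

\appendix
%----------------------------------------------------------------
\section{Examples in low degree}\label{sec:examples}
%----------------------------------------------------------------

We abbreviate $W_{(n,k)}$ to $W_{nk}$. For bipartite maps, take $m=1$ and $G=1+uz$. Then
\[
  [x^3]R_1=W_{13}+W_{12}W_{21}+2\,W_{11}W_{12}+W_{11}^3 .
\]
The coefficients of $p_3$ in the values of $\EE$ on these four monomials are
\[
  u(1+u\eps)(1+2u\eps),\qquad u^2(1+u\eps),\qquad u^2(1+u\eps),\qquad 2u^3 .
\]
Theorem~\ref{thm:formula} gives
\[
  [p_3q_3]\,\HH=1+3u(\eps+1)+u^2(2\eps^2+3\eps+2).
\]
So for $\mu=\nu=(3)$ we have $H_0=1$, $H_1=3ub$ and $H_2=u^2(2b^2+b+1)$.

For monotone Hurwitz numbers, take $m=2$, $h_1=1+uz$ and $h_2=(1-vz)^{-1}$, and put $u=0$ at the end. Here $[x^2]R_1=W_{12}+W_{11}W_{21}+W_{11}^2$. The last monomial has weight divisible by $u^2$ and does not contribute. We obtain
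\[
  [p_2q_2]\,\HH=\frac1{1-v\eps}+\frac{v}{(1-v)(1-v\eps)}=\frac1{(1-v)(1-v\eps)} ,
\]
and therefore
\[
  H_\gamma\bigl((2),(2)\bigr)=v^\gamma\bigl(\alpha^\gamma-\alpha^{\gamma-1}+\dots+(-1)^\gamma\bigr).
\]

\end{document}
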